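\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}

\title{Knots With Infinite Weight Commutator Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract} Simon asked for a characterization of the knots in the 3-sphere whose commutator subgroups are not normally generated by finitely many elements. We give a necessary and sufficient condition in terms of any Seifert surface, and we prove that no algorithm can recognize these knots, even among hyperbolic knots.
\end{abstract}

\section{Introduction}\label{introduction}

By work of Neuwirth \cite{N} and Stallings \cite{S1} in the 1960's, the commutator subgroup $G'$ of a knot group $G$ is finitely generated exactly when the knot is fibered. A weaker requirement is that $G'$ have finite weight, that is, that it be the normal closure, in $G'$ itself, of finitely many elements. In Problem~1.14 of Kirby's 1978 list \cite{K}, Simon asked for a characterization of the knots for which $G'$ has infinite weight. He conjectured that they include all knots having a companion of winding number zero. Livingston \cite{Li} found a counterexample to the conjecture in 1987, but to our knowledge the characterization problem has remained open. In this paper we give a criterion for finite weight and then prove that no criterion can be effective: there is no algorithm that decides, from a diagram of a knot, whether $G'$ has finite weight. The main step is to encode an arbitrary balanced presentation of a perfect group in the complement of a Seifert surface of a hyperbolic knot. We then apply two theorems from recent preprints, the solvability of nonsingular systems of equations over groups \cite{O} and the undecidability of the triviality problem for balanced presentations \cite{U}.

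We begin with the necessary definitions. The {\it weight} of a group is the least cardinality of a subset whose normal closure is the whole group. If $K$ is a knot in $\mathbb S^3$ with exterior $X$ and group $G=\pi_1(X)$, we write $w(K)$ for the weight of $G'$ and call it the {\it weight of $K$}. A finite presentation is {\it balanced} if it has equally many generators and relators. If $Z'$ is a connected subcomplex of a connected complex $Z$, then $\pi_1(Z/Z')$ is the quotient of $\pi_1(Z)$ by the normal closure of the image of $\pi_1(Z')$. We will describe most of our quotient groups in this way.

Let $S$ be a connected Seifert surface for $K$, of genus $g$. Cutting $X$ along $S$ gives a 3-manifold $Y$ whose boundary consists of an annulus and two copies, $S_0$ and $S_1$, of $S$. We call
$$A(S)=\pi_1(Y/S_0)\quad\text{and}\quad B(S)=\pi_1(Y/S_1)$$
the {\it side groups} of $S$. Both are trivial if $S$ is a fiber.

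Recall that $H_1(Y)\cong\mathbb Z^{2g}$, that $H_2(Y)=0$, and that the two maps $H_1(S_i)\to H_1(Y)$ are given by a Seifert matrix $V$ and its transpose. Hence the side groups are perfect if and only if $\det V=\pm1$, and in that case
\begin{equation}\label{acyclic}
H_*(Y,S_0)=H_*(Y,S_1)=0.
\end{equation}
We then call $S$ a {\it homological fiber}. A knot has a homological fiber exactly when its Alexander polynomial $\Delta_K$ is monic and has degree twice the genus of $K$. Goda and Sakasai \cite{GS} call such knots {\it homologically fibered}.

The manifold $Y$ can be built from a collar on $S_0$, or from a collar on $S_1$, using only 1-handles and 2-handles. If \eqref{acyclic} holds, there are equally many of each. So the side groups of a homological fiber are perfect groups with balanced presentations. The following converse is the heart of the paper.

\begin{theorem}\label{key result} Let $\Gamma$ be a perfect group with a balanced presentation. Then there is a nonfibered hyperbolic knot $K$ in $\mathbb S^3$ with a homological fiber $S$ such that $A(S)\cong\Gamma$ and $B(S)=1$.
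\end{theorem}

We prove Theorem~\ref{key result} in Section~2. Section~3 contains the criterion for finite weight and the proof of undecidability. In Section~4 we give examples, including a knot whose infinite weight is not detected by the finite quotients of $G'$ or by the cyclic branched covers. In the last section we construct a nontrivial knot for which $G'$ is the normal closure of a single element.

\section{Relating Balanced Presentations to Seifert Surfaces}

To prove Theorem~\ref{key result} we first alter a thickened surface by Dehn surgery so that collapsing its bottom yields $\Gamma$, while collapsing its top yields the trivial group. We then insert the result into the exterior of a fibered knot. The surgery link may be viewed as a virtual link, and the groups obtained by collapsing the two ends of its complement are its lower and upper groups \cite{KK}. That these two groups can differ was observed by Goussarov, Polyak, and Viro \cite{GPV}.

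We need two facts from 3-manifold topology. The first is essentially a theorem of Lyon \cite{Ly} combined with one of Colin and Honda \cite{CH}. We include a short proof of the form that we use.

\begin{theorem}\label{subsurface} Let $P\subset\mathbb S^3$ be a compact, connected, oriented surface with nonempty boundary, other than a disk. Then $P$ lies in the interior of the fiber $S$ of a hyperbolic fibered knot, in such a way that $\pi_1(P)\to\pi_1(S)$ is injective.
\end{theorem}

\noindent{\bf Proof.} After attaching bands to $P$, we may assume that $\partial P$ is connected. Injectivity is then automatic, because $\partial P$ cannot bound a disk in any connected surface with boundary that contains $P$ in its interior.

Isotope $P$ so that it lies flat over a diagram of its spine in $\mathbb S^2$, trading full twists of bands for curls. Add a small unknotted tube to $\mathbb S^2$ at each crossing to carry the overpassing band, and delete an open disk that misses $P$. This places $P$ in a boundary connected sum of copies of $T$, the plumbing of two unknotted, untwisted annuli.

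Plumbings and boundary connected sums of fiber surfaces are fiber surfaces \cite{S2}. In the boundary connected sum of a positive and a negative Hopf band, the band sum of the two cores has an unknotted, untwisted annulus as its neighborhood. Plumbing two copies of this surface, along arcs that cross the annulus once, gives a fiber surface containing $T$. Thus $P$ lies in a fiber surface. Finally, by \cite[Theorem~1.1]{CH}, Hopf bands can be plumbed to any fiber surface so that its boundary becomes connected and its monodromy becomes pseudo-Anosov. The boundary is then a hyperbolic knot \cite{T}. \hfill $\square$

\medskip
The second fact is a special case of \cite[Theorem~1.1]{My}.

\begin{theorem}[Myers]\label{Myers} Let $C$ be a compact, connected, orientable 3-manifold with no spheres in its boundary. Any two distinct points of $\partial C$ are the endpoints of a properly embedded arc whose exterior $M$ has the following properties: $M$ is irreducible, $\partial M$ is incompressible, and every properly embedded incompressible annulus or torus in $M$ is boundary-parallel.
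\end{theorem}

We now turn to the construction.

{\renewcommand{\thetheorem}{\ref{key result}}
\begin{theorem} Let $\Gamma$ be a perfect group with a balanced presentation. Then there is a nonfibered hyperbolic knot $K$ in $\mathbb S^3$ with a homological fiber $S$ such that $A(S)\cong\Gamma$ and $B(S)=1$.
\end{theorem}
\addtocounter{theorem}{-1}}

\noindent{\bf Proof.} The matrix of exponent sums of a balanced presentation of $\Gamma$ is invertible over $\mathbb Z$. By permuting relators, inverting them, and multiplying one by another, we can make it the identity matrix. Hence
$$\Gamma=\langle x_1,\dots,x_m \mid x_1=r_1,\dots,x_m=r_m\rangle,$$
where $m\ge1$ and every generator has exponent sum zero in every word $r_i$. The words need not be reduced, so by appending $x_jx_j^{-1}$ we may assume that each $r_i$ contains each $x_j$. For all $i$ and $j$, group the occurrences of $x_j^{\pm1}$ in $r_i$ into {\it pairs} with opposite exponents.

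Take oriented circles $c_1,\dots,c_m$ and divide each $c_i$ into two arcs, $u_i$ and $v_i$. On $v_i$, mark one point for each letter of $r_i$, in order. On $u_j$, mark one point for each occurrence of $x_j^{\pm1}$ in any of the words, placing the two points of each pair next to one another. Every letter now corresponds to two marked points, and we identify them. The result is a connected 4-valent graph. Thicken it to an oriented surface $F$ in which the circles cross transversely at each vertex. Note that $\chi(F)<0$, that the $u_j$ are disjoint embedded arcs in $F$, and that the same is true of the $v_i$.

A path in $F$ spells a word in the generators: record $x_j$ when it crosses $u_j$ from right to left, and $x_j^{-1}$ when it crosses from left to right. At each vertex we are free to choose the direction of the crossing when we thicken the graph. We choose it so that $v_i$ spells $r_i$.

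Let $I=[0,1]$ and $F_t=F\times\{t\}$. Lift $c_i$ to a knot $\eta_i\subset F\times I$ that runs at height $1/3$ over $u_i$ and at height $2/3$ over $v_i$, with vertical segments joining the two parts. Let $\eta$ be the union of the $\eta_i$. Let $\lambda_i$ be the longitude obtained by pushing $\eta_i$ horizontally to its left. Let $\mu_i$ be the meridian given by a small loop in $F_{1/2}$ around the initial point of $v_i$, oriented so that it spells $x_i$. Define $C$ to be the result of Dehn surgery on $\eta\subset F\times I$ along the slopes $\mu_i^{-1}\lambda_i$.

\medskip
\noindent{\bf Claim 1:} $\pi_1(C/F_0)\cong\Gamma$ and $\pi_1(C/F_1)=1$.

{\bf Proof:} Below $F_{1/2}$, the link consists of $m$ arcs which are parallel into $F_{1/2}$ along the disjoint disks $u_j\times[1/3,1/2]$. So the lower half of the link exterior is a collar on $F_0$ together with $m$ 1-handles whose cocores are these disks. After $F_0$ is collapsed, its fundamental group is free on $x_1,\dots,x_m$, and a loop in $F_{1/2}-\eta$ represents the word that it spells.

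The upper half of the exterior contributes one 2-handle for each $i$, attached along the boundary of a neighborhood of $v_i$ in $F_{1/2}$. This gives the relation that $x_i$ commutes with $r_i$. The longitude $\lambda_i$ can be pushed vertically into $F_{1/2}$ without meeting $\eta$, and there it spells $r_i$. Thus the surgery adds the relation $x_i=r_i$, which makes the commutation relation redundant. Hence $\pi_1(C/F_0)\cong\Gamma$.

Now collapse $F_1$ instead. The same argument gives generators $y_1,\dots,y_m$, where $y_i$ records crossings with $v_i$. The meridian $\mu_j$ represents $y_j^{\pm1}$. The longitude $\lambda_j$ crosses the arcs $v_i$ only while it runs beside $u_j$. The two crossings of a pair are consecutive along $u_j$, involve the same arc $v_i$, and have opposite directions. Therefore $\lambda_j$ represents the identity, and the surgery adds the relation $y_j=1$ for every $j$.

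\medskip
\noindent{\bf Claim 2:} There is an embedding of $F\times I$ in $\mathbb S^3$ such that replacing $F\times I$ by $C$ again yields $\mathbb S^3$.

{\bf Proof:} Let $\Theta$ be the graph formed by $\eta$ and the vertical segments that join the two strands of $\eta$ over each crossing. The manifold $F\times I$ collapses to $(c_1\cup\dots\cup c_m)\times I$, and then to $\Theta$. It is therefore a regular neighborhood of $\Theta$. Embed $\Theta$ in $\mathbb S^3$ so that $\eta$ is an unlink, placing the other edges arbitrarily, and extend this embedding to $F\times I$. By twisting the embedding along a disk dual to an edge of $\eta_i$, we can arrange that $\lambda_i$ has linking number zero with $\eta_i$. The surgery is now $\pm1$ surgery on each component of an unlink, and this yields $\mathbb S^3$.

\medskip
Fix such an embedding. Choose a disk $D$ in the interior of $F$, with center $p$, and let $P=F-\mathring D$. Apply Theorem~\ref{Myers} to the points $(p,0)$ and $(p,1)$ of $\partial C$, obtaining an arc with exterior $M\subset C$. Identify a tubular neighborhood of the arc with $D\times I$ by a homeomorphism that is the identity on $D\times\{0,1\}$. This identifies $\partial M$ with
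$$\Sigma=\partial(P\times I),$$
which is a closed surface of genus at least two.

By Theorem~\ref{subsurface}, the surface $P\times\{1/2\}$ lies in the interior of the fiber of a hyperbolic fibered knot $J$. Let $X_J$ be the exterior of $J$ and let $S$ be a parallel fiber. By uniqueness of regular neighborhoods, we may identify $X_J$ cut along $S$ with $S\times[-1,2]$ in such a way that $P\times I$ is the subset suggested by the notation. Let $R$ be the closure of $S-P$. The nonabelian group $\pi_1(P)$ injects into $\pi_1(S)$, and hence into $\pi_1(X_J)$. In particular, no component of $R$ is a disk.

Remove $P\times I$ from $\mathbb S^3$ and glue in $M$. Because $M\cup(D\times I)=C$, the resulting manifold is also obtained by replacing $F\times I$ with $C$. By Claim~2 it is $\mathbb S^3$. Let $K$ be the image of $J$. The exterior of $K$ is
$$X=W\cup_\Sigma M,\quad\text{where}\quad W=X_J-\text{int}(P\times I),$$
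and $S$ is a Seifert surface for $K$.

\medskip
\noindent{\bf Claim 3:} $A(S)\cong\Gamma$ and $B(S)=1$. In particular, $S$ is a homological fiber.

{\bf Proof:} After collars on $S_0$ and $S_1$ are removed, $Y$ becomes $M\cup(R\times I)$. For $t=0,1$, this space deformation retracts to $M\cup S_t$, so $\pi_1(Y/S_t)\cong\pi_1(M/(P\times\{t\}))$. Now $C$ is obtained from $M$ by attaching a 2-handle along a curve parallel to $\partial D\times\{t\}$, and this curve lies in $P\times\{t\}$. Since $\pi_1(P)$ maps onto $\pi_1(F)$, it follows that $\pi_1(Y/S_t)\cong\pi_1(C/F_t)$. Claim~1 identifies these groups, and both are perfect.

\medskip
\noindent{\bf Claim 4:} The map $\pi_1(\Sigma)\to\pi_1(X)$ is injective.

{\bf Proof:} Since $\partial M$ is incompressible in $M$, it is enough to show that $\pi_1(\Sigma)$ injects into $\pi_1(W)$. A nullhomotopy in $W$ of a loop on $\Sigma$ lifts to the infinite cyclic cover $S\times\mathbb R$ of $X_J$, where it misses the interior of $P\times I$. The complement of that interior deformation retracts to $\Sigma\cup(R\times I)$. The pieces $\Sigma$ and $R\times I$ meet in the annuli $\partial P\times I$, which are $\pi_1$-injective in both. So $\pi_1(\Sigma)$ is a vertex group in a graph of groups decomposition of the fundamental group of their union, and the loop is trivial in $\Sigma$.

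\medskip
\noindent{\bf Claim 5:} Every incompressible torus in $W$ is parallel to $\partial X$.

{\bf Proof:} Write $S'=S\times\{1/2\}$ and $P'=P\times\{1/2\}$, and identify $W-\Sigma$ with $X_J-P'$. Because $\pi_1(P')$ injects into $\pi_1(X_J)$, no submanifold of $X_J$ with abelian fundamental group contains $P'$. In particular no ball contains $P'$, so $X_J-P'$ is irreducible.

Let $T$ be an incompressible torus in $X_J-P'$, isotoped there to meet $S'$ in as few circles as possible. It does meet $S'$, since $X_J$ cut along $S'$ is a handlebody. Any disk or annulus in $S'$ with boundary on $T$ misses $P'$. Thus the usual innermost disk argument takes place in $X_J-P'$, and it shows that all the circles are essential in both $T$ and $S'$. They cut $T$ into incompressible annuli in the product $X_J-S'$. If one of these had both boundary circles on the same side of $S'$, it would be parallel to an annulus in $S'$, and we could reduce the number of circles. So every annulus runs from one side of $S'$ to the other.

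It follows that $\pi_1(T)$ is generated by an essential loop in $S'$ and a loop having nonzero intersection number with $S'$. Hence $T$ is $\pi_1$-injective in $X_J$. Because $J$ is hyperbolic, $T$ bounds a collar on $\partial X_J$, and this collar cannot contain $P'$.

\medskip
\noindent{\bf Claim 6:} The knot $K$ is hyperbolic and is not fibered.

{\bf Proof:} Since $\Sigma$ misses $S$, Claim~4 shows that $G'$ contains the closed surface group $\pi_1(\Sigma)$. So $G'$ is not free and $K$ is not fibered. In particular, $K$ is neither trivial nor a torus knot.

Let $T$ be an incompressible torus in $X$, isotoped to meet the incompressible surface $\Sigma$ in as few circles as possible. If $T$ meets $\Sigma$, then $T\cap M$ consists of incompressible annuli. These are boundary-parallel in $M$, which contradicts minimality. The torus cannot lie in $M$, since it would then be parallel to $\Sigma$. So $T$ lies in $W$, and by Claim~5 it is parallel to $\partial X$. Thus $K$ is not a satellite, and it is hyperbolic by Thurston's theorem \cite{T}. \hfill $\square$

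\section{Simon's Problem}

In this section we characterize the knots of finite weight and show that they cannot be recognized. Let $S$ be a connected Seifert surface for $K$. The infinite cyclic cover $\widetilde X$, whose fundamental group is $G'$, is a union of copies $Y_i$ of $Y$, with $Y_i$ lying between the lifts $S_{i-1}$ and $S_i$ of $S$. We identify $Y$ with $Y_1$. For $a<b$, let $Y_{[a,b]}$ be the part of $\widetilde X$ between $S_a$ and $S_b$, and for $n\ge1$ let
$$A_n=\pi_1(Y_{[0,n]}/S_0)\quad\text{and}\quad B_n=\pi_1(Y_{[1-n,1]}/S_1).$$
Thus $A_1$ and $B_1$ are the side groups of $S$, and inclusion induces homomorphisms $A_1\to A_n$ and $B_1\to B_n$.

\begin{theorem}\label{criterion} Let $S$ be a connected Seifert surface of genus $g$ for a knot $K$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $w(K)$ is finite.
\item[\rm(b)] $G'$ is the normal closure of the image of $\pi_1(S_0)$.
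\item[\rm(c)] For some $n$, the homomorphisms $A_1\to A_n$ and $B_1\to B_n$ are trivial.
\end{itemize}
If these conditions hold, then $\Delta_K$ is monic and $\deg\Delta_K\le w(K)\le 2g$. If $S$ is a homological fiber, they are also equivalent to the following.
\begin{itemize}
\item[\rm(d)] Both side groups of $S$ are trivial.
\end{itemize}
\end{theorem}

In particular, a homologically fibered knot of genus $g$ has weight either $2g$ or $\infty$. Our main result is that one cannot tell which.

\begin{theorem}\label{main theorem} There is no algorithm that decides, given a diagram of a knot $K$, whether $w(K)$ is finite. This remains true if the algorithm is only required to work when $K$ is hyperbolic and homologically fibered. The set of diagrams of knots of finite weight is recursively enumerable, and the set of diagrams of knots of infinite weight is not.
\end{theorem}

The equivalence of (a), (b), and (c) is elementary. For (d) and for Theorem~\ref{main theorem} we use the two results from group theory mentioned in the introduction. The first was conjectured by Howie \cite{Ho} and is the main theorem of \cite{O}.

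\begin{theorem}[\cite{O}]\label{equations} Let $H$ be any group, let $\Phi$ be the free group on $t_1,\dots,t_k$, and let $s_1,\dots,s_k\in H*\Phi$. If the matrix of exponent sums of the $t_j$ in the $s_i$ has nonzero determinant, then the natural map $H\to(H*\Phi)/\langle\!\langle s_1,\dots,s_k\rangle\!\rangle$ is injective.
\end{theorem}

The second answers a question attributed to Magnus and is contained in \cite[Theorem~B]{U}.

\begin{theorem}[\cite{U}]\label{balanced} There is no algorithm that decides whether a balanced presentation defines the trivial group.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{criterion}:} Suppose that (a) holds. Loops representing a finite normal generating set lie in some $Y_{[-N,N]}$, so $\widetilde X/Y_{[-N,N]}$ is simply connected. This space is the one-point union of two halves. Translating each half by $N$ steps gives a homeomorphism with $\widetilde X/S_0$, and (b) follows. Conversely, (b) gives $w(K)\le2g$, and hence (a).

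The group $\pi_1(\widetilde X/S_0)$ is the free product of the direct limit of the $A_n$ and the direct limit of the $B_n$. If (b) holds, both limits are trivial. Since $A_1$ and $B_1$ are finitely generated, (c) follows.

Now suppose that (c) holds, and let $Q=\pi_1(\widetilde X/S_0)$. By translation, both $\pi_1(Y_i)$ and $\pi_1(Y_{i+1})$ map into the normal closure of the image of $\pi_1(S_i)$ in $G'$, for every $i$. Starting from $S_0$ and inducting in both directions, we find that every $\pi_1(Y_i)$ has trivial image in $Q$. These groups generate $G'$, so $Q=1$, which is (b).

If $w(K)$ is finite, then $G'/G''$ is an abelian group generated by $w(K)$ elements. Its rank is $\deg\Delta_K$, which gives the lower bound. The covering translation is an automorphism of this finitely generated group, so its characteristic polynomial on $(G'/G'')\otimes\mathbb Q$ is monic and integral. That polynomial is a rational multiple of $\Delta_K$, up to a power of the variable, and $\Delta_K(1)=\pm1$. Hence $\Delta_K$ is monic.

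Clearly (d) implies (c). For the converse, suppose that $S$ is a homological fiber. Up to homotopy, $Y_{[0,n+1]}/S_0$ is obtained from $Y_{[0,n]}/S_0$ by attaching the 1-cells and 2-cells of a handle decomposition of $(Y,S_0)$. Therefore
$$A_{n+1}\cong(A_n*\Phi)/\langle\!\langle s_1,\dots,s_k\rangle\!\rangle,$$
where $\Phi$ is free on the 1-cells and the $s_i$ are the attaching words of the 2-cells. The matrix of exponent sums is the matrix of the boundary map $C_2(Y,S_0)\to C_1(Y,S_0)$, which is invertible by \eqref{acyclic}. By Theorem~\ref{equations}, each map $A_n\to A_{n+1}$ is injective, and the same argument applies to $B_n\to B_{n+1}$. Thus (c) implies (d). \hfill $\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{main theorem}:} We first check that the knots of Theorem~\ref{key result} can be found effectively.

\medskip
\noindent{\bf Claim 1:} There is an algorithm which, given a balanced presentation of a perfect group $\Gamma$, produces a diagram of a hyperbolic knot having a homological fiber with side groups $\Gamma$ and $1$.

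{\bf Proof:} List all connected, oriented, polyhedral surfaces in $\mathbb R^3$ with rational vertices and one boundary component. For each such surface $S$, we can triangulate $Y$ and write down finite presentations of $A(S)$ and $B(S)$. We can also decide whether $\partial S$ is hyperbolic. Indeed, by \cite{T} this amounts to the absence of essential disks, annuli, and tori in its exterior, which is decidable by normal surface theory \cite{Ma}. Running over the hyperbolic cases in parallel, search for Tietze transformations that carry the presentation of $A(S)$ to the given one and the presentation of $B(S)$ to the empty one. By Theorem~\ref{key result}, the search succeeds for some $S$. This surface is a homological fiber because its side groups are perfect, and a generic projection of $\partial S$ is the required diagram.

\medskip
\noindent{\bf Claim 2:} The set of diagrams of knots of finite weight is recursively enumerable.

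{\bf Proof:} From a diagram we can construct a Seifert surface, finite presentations of all $A_n$ and $B_n$, and words representing the images of the generators of $A_1$ and $B_1$. List the consequences of the relators for all $n$ in parallel, and stop when all of these words have appeared for a single $n$. By Theorem~\ref{criterion}(c), this process stops if and only if $w(K)$ is finite.

\medskip
Suppose now that some algorithm decides whether $w(K)$ is finite for all hyperbolic, homologically fibered knots. Given a balanced presentation of a group $\Gamma$, compute its abelianization. If that is nontrivial, so is $\Gamma$. Otherwise, let $K$ be the knot produced by Claim~1. By Theorem~\ref{criterion}(d), the weight of $K$ is finite if and only if $\Gamma$ is trivial. We could therefore decide whether $\Gamma$ is trivial, contrary to Theorem~\ref{balanced}.

Finally, if the diagrams of knots of infinite weight were recursively enumerable, then together with Claim~2 we would have a decision algorithm. \hfill $\square$

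\medskip
The last assertion of Theorem~\ref{main theorem} limits the form that an answer to Simon's problem can take. Infinite weight cannot be characterized by a decidable condition on computable invariants. Nor can it be characterized by the existence of a finitely checkable witness, such as a companion, a surface, or a finite quotient with some decidable property.

\section{Examples}

For many knots the Alexander polynomial settles the matter. An alternating knot with monic Alexander polynomial is fibered, by a theorem of Murasugi \cite{Mu}. Hence an alternating knot has finite weight if and only if it is fibered.

This equivalence fails for hyperbolic knots. Taking $\Gamma=1$ in Theorem~\ref{key result} gives a nonfibered hyperbolic knot of finite weight. Thus the phenomenon that Livingston \cite{Li} found among satellite knots does not require a companion.

As another example, let $\Gamma$ be Higman's group
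$$\langle a,b,c,d \mid b^{-1}ab=a^2,\ c^{-1}bc=b^2,\ d^{-1}cd=c^2,\ a^{-1}da=d^2\rangle,$$
which is infinite and has no nontrivial finite quotient \cite{Hi}. Let $K$ and $S$ be given by Theorem~\ref{key result}, and let $g$ be the genus of $S$. By Theorem~\ref{criterion}, the weight of $K$ is infinite. Nevertheless, every finite quotient of $G'$ has weight at most $2g$. To see this, let $Q$ be a finite quotient of $G'$ in which $\pi_1(S_0)$ has trivial image. Whenever $\pi_1(S_i)$ has trivial image, the map $\pi_1(Y_{i+1})\to Q$ factors through $A(S)\cong\Gamma$, and the map $\pi_1(Y_i)\to Q$ factors through $B(S)=1$. Both maps are therefore trivial, and by induction $Q=1$.

The cyclic branched covers of this knot do not reveal its infinite weight either. The fundamental group of the $n$-fold cyclic branched cover is the quotient of $G'$ in which each element is identified with its conjugate by the $n$-th power of a meridian. Since $B(S)=1$, killing $\pi_1(S_0)$ kills $\pi_1(Y_i)$ for all $i\le0$, and hence, in this quotient, for all $i$. So all of these groups have weight at most $2g$.

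\section{A Knot of Weight One}

One might hope that every knot of finite weight is homologically fibered, so that condition (d) of Theorem~\ref{criterion} would always suffice. This is not the case.

\begin{theorem}\label{weight one} There is a nontrivial knot $K$ in $\mathbb S^3$ with $w(K)=1$.
\end{theorem}

Since $\deg\Delta_K$ is even and at most $w(K)$, such a knot has $\Delta_K=1$. All of its Seifert matrices are therefore singular, and both side groups of each of its Seifert surfaces are infinite.

The construction uses surgery on a Y-shaped clasper, for which we refer to Habiro \cite{Ha}. Such a clasper consists of three loops, called leaves, joined by a tripod. We need two of its standard properties.
\begin{itemize}
\item[\bf Y1.] If a leaf bounds a disk that misses a given link and the rest of the clasper, then the surgery changes neither the manifold nor the framed link.
\item[\bf Y2.] If the leaves bound disjoint disks whose interiors miss the clasper, then the surgery ties the three bundles of strands through these disks into a Borromean tangle. That is, any one bundle is rerouted along a commutator of the loops encircling the other two. The tangle can be undone by crossing changes between any two chosen bundles.
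\end{itemize}

\noindent{\bf Proof of Theorem~\ref{weight one}:} Let $\alpha\cup\beta$ be a Hopf link, and let $Z$ be the union of two standard spanning disks, which meet in a clasp. Take three parallel meridian disks of $\alpha$ and call the first one $D$. Join the other two by a short band that runs beside $\alpha$ and misses $Z$, forming a disk $D'$ that meets $\alpha$ twice. The curve $\partial D'$ also bounds a disk $E$ that misses $\alpha\cup\beta$, namely the rest of the tube around $\alpha$ between the two meridian disks. Let $D''$ be a meridian disk of $\beta$. Join the boundaries of $D$, $D'$, and $D''$ by a tripod that otherwise misses all of these disks and $Z$. This defines a clasper $\mathcal C$. Let $Z'$ be the union of $D$, $D'$, $D''$, and the tripod.

The complexes $Z$ and $Z'$ are contractible and meet in four arcs. By Alexander duality, there is a knot $U$ in their complement having any prescribed linking numbers with a basis of $H_1(Z\cup Z')\cong\mathbb Z^3$. After changing crossings of $U$ with itself, we may assume that $U$ is unknotted. Both $Z$ and $Z'$ lift to the infinite cyclic cover $\mathbb R\times D^2$ of the exterior of $U$. We index the lifts by $i\in\mathbb Z$ and choose the linking numbers so that
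$$D_i\text{ meets }\alpha_{i-1},\qquad D_i'\text{ meets }\alpha_{i+1}\text{ and }\alpha_{i+6},\qquad D_i''\text{ meets }\beta_i.$$

Perform surgery on $\mathcal C$ and 0-surgery on $\alpha$ and $\beta$. Applying Y1 to the disk $E$ shows that the result is $\mathbb S^3$. Let $K$ be the image of $U$. The infinite cyclic cover of its exterior is obtained from $\mathbb R\times D^2$ by surgery on all of the $\mathcal C_i$, $\alpha_i$, and $\beta_i$. Let $N$ be the exterior of the link formed by the $\alpha_i$ and $\beta_i$ after the clasper surgeries, and let $a_i$ and $b_i$ be their meridians. Then $G'$ is the quotient of $\pi_1(N)$ by the longitudes. Killing a meridian in $\pi_1(N)$ has the effect of erasing that component from the link.

\medskip
\noindent{\bf Claim 1:} The element $a_0$ normally generates $G'$.

{\bf Proof:} Let $Q$ be the quotient of $G'$ by the normal closure of $a_0$. If $\alpha_{i-1}$ is erased, then Y1 removes $\mathcal C_i$, and the longitude of $\beta_i$ becomes a meridian of $\alpha_i$. So $a_{i-1}=1$ in $Q$ implies $a_i=1$, and we get $a_i=1$ for all $i\ge0$. Erasing $\alpha_{i+1}$ and $\alpha_{i+6}$ also removes $\mathcal C_i$, so downward induction gives $a_i=1$ for all $i<0$.

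With every $\alpha_i$ erased, the longitude of $\alpha_i$ depends only on the homotopy class of $\alpha_i$ in the complement of the $\beta_j$. By Y2, all the Borromean tangles can be undone by crossing changes among the curves $\alpha_j$. Hence this longitude is a meridian of $\beta_i$, and $b_i=1$ in $Q$. The meridians normally generate $\pi_1(N)$, so $Q=1$.

\medskip
\noindent{\bf Claim 2:} The group $G'$ maps onto ${\rm SL}_3(\mathbb F_2)$.

{\bf Proof:} Kill all the $b_i$. With the $\beta_i$ erased, Y1 shows that the $\alpha_i$ form a 0-framed unlink. Its group is free on the $a_i$ and its longitudes are trivial. By Y2, the longitude of $\beta_i$ gives a relation
\begin{equation}\label{relation}
a_i=[p_i,q_i]^{\pm1}.
\end{equation}
Here $p_i=a_{i-1}^{\pm1}$, and $q_i$ is a product of $a_{i+1}^{\pm1}$ and $a_{i+6}^{\pm1}$ in some order. No other generators appear, because the tripod and the band miss $Z$.

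Let $e_{jk}$ denote the elementary matrices over $\mathbb F_2$. Send the sequence $(a_i)$ to the sequence of period six
$$\dots,\ e_{12},\ e_{13},\ e_{23},\ e_{21},\ e_{31},\ e_{32},\ \dots.$$
If $x,y,z$ are consecutive terms, then $x$ and $z$ are involutions that generate a dihedral group of order eight with center $\{1,y\}$. So if $a_i$ is sent to $y$, then $p_i$ is sent to $x$ and $q_i$ is sent to $zy$. Since $[x,zy]=y=y^{-1}$, the relation \eqref{relation} holds whatever the signs may be.

\medskip
By Claim~2 the group $G'$ is nontrivial, so $K$ is nontrivial, and by Claim~1 we have $w(K)=1$. \hfill $\square$

\end{document}
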